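\documentclass[aps,prd]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\CB}{{\cal B}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\CR}{{\cal R}}
\newcommand{\VF}{V_{\rm F}}
\newcommand{\HF}{H_{\rm F}}
\newcommand{\opI}{{\sf I}}
\newcommand{\opJ}{{\sf J}}
\newcommand{\average}[1]{\left\langle #1 \right\rangle_\CD}
\newcommand{\statement}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\finis}{\hfill$\square$\par\medskip}

\begin{document}
\title{Realizable cosmological backgrounds:\\ the expansion histories that averaging can produce\\ without a cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spatially averaged Einstein equations for irrotational dust are not closed: any expansion history solves them if the backreaction field (the morphon) is chosen accordingly. We determine which histories come from the unaveraged equations with $\Lambda=0$. If a comoving domain of rest mass $M$ and volume $V$ is regular for all $t>0$, then $V-6\pi GMt^2$ is a nonnegative concave function of $t^3$. An equally explicit condition holds for a finite lifetime. Conversely, every history obeying the condition is reproduced by exact solutions, to any accuracy and on any compact time interval, on suitable and in general thin domains. The condition contains an optimal bound on backreaction, which for infinite lifetime is also approached by entire closed universes. It follows that a slowly rolling morphon yields at most about one e--fold of inflation, and that the flat $\Lambda$CDM history, with its matter density, is realizable up to a time $t_0$ if and only if $H_0t_0\le1$. For $\Omega_m=0.3$, at least $89$ percent of the backreaction needed today must come from contracting regions.
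\end{abstract}
\maketitle

\tableofcontents

\section{General relativity and averaged cosmologies}

\subsection{The closure issue and the status of an effective model}

A cosmology obtained by averaging has to answer to two sets of equations: the averaged ones, which govern its scale factor, and Einstein's equations, which govern the geometry that has been averaged. For irrotational dust the first set consists of two Friedmann--like equations for three unknown functions \cite{dust}. It is closed in practice by an assumption. This can be a scaling law or a potential for the morphon, the effective scalar field that represents backreaction \cite{morphon,roy}. It can be a partition of space into regions with assigned histories \cite{multiscale}, or an equation of state taken from observations \cite{desi}. Whether any solution of Einstein's equations stands behind the resulting model is a separate question.

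\smallskip

Buchert \cite{source} argued on qualitative grounds that the morphon can take over the roles of Dark Energy, Dark Matter and the inflaton, and left open whether the effect can be large enough. Buchert and Obadia \cite{inflation} point out that they have no exact solution supporting their inflationary potential. The question has gained weight now that backreaction is being confronted with current data \cite{koksbang,davari,desi}. We answer it for the setting of \cite{source}, that is, for irrotational dust or vacuum averaged over an arbitrary compact comoving domain.

\subsection{The known side of the problem: bounds and examples}

The closest earlier work is that of R\"as\"anen \cite{rasanen}. He deduced from Raychaudhuri's equation that the averaged Hubble rate obeys $Ht\le1$, and, if no region contracts, that the deceleration parameter obeys $q\ge2-2/(Ht)^2$. Related upper bounds on volumes are known in Lorentzian comparison geometry \cite{treude,graf}. These conditions are necessary but not sufficient, and they make no use of the rest mass.

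\smallskip

In the other direction there are examples. Volume acceleration occurs in models built from spherically symmetric dust solutions \cite{nambu,kai}, and a large change of the average expansion rate occurs in a Swiss--cheese model with surface layers \cite{tardis}. More flexible models add up the volumes of independently evolving regions \cite{rasanen2,wiltshire,multiscale,skarke}, but do not join these regions into a solution of Einstein's equations. We know of no earlier criterion that is both necessary and sufficient.

\subsection{Formal and realizable backgrounds}

Throughout, a {\it dust solution} is a smooth solution of Einstein's equations with $\Lambda=0$ of the form
\begin{equation}
\label{metric}
ds^2=-dt^2+g_{ij}(t,X)\,dX^idX^j\;\;;\qquad T_{\mu\nu}=\varrho\,\delta^t_\mu\delta^t_\nu\;\;,\quad\varrho\ge0\;.
\end{equation}
Vacuum is included. A compact comoving domain $\CD$ has volume $V_\CD(t)=\int_\CD\sqrt g\,d^3X$ and a constant rest mass $M_\CD$.

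\statement{Definition}{Let $0<T\le\infty$. A history on $(0,T)$ is a pair $(V,M)$ of a smooth positive function and a constant $M\ge0$. It is realizable if, for every $[t_1,t_2]\subset(0,T)$ and every integer $k\ge2$, there are dust solutions on $[t_1,t_2]\times\CD_j$, with $\CD_j$ compact and connected, and constants $c_j>0$, such that $c_jV_{\CD_j}\to V$ in $C^k[t_1,t_2]$ and $c_jM_{\CD_j}\to M$.}

The constants $c_j$ drop out of the scale factor, the mean density and the backreaction terms. The history of any domain that is regular for $0<t<T$ is realizable. The instant $t=0$ may be the Big Bang, but need not be.

\smallskip

Section~II states the criterion for realizability and proves that it is necessary. Section~III constructs the solutions that show it to be sufficient, and then treats closed universes. Section~IV applies the criterion to Dark Energy and describes what remains open.

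\section{The range of the morphon}

\subsection{Effective evolution and its admissible histories}

We need three ingredients.

\medskip\noindent
$\bullet$ Locally, let $f:=(\sqrt g)^{1/3}$. The expansion rate is $\theta=3\dot f/f$, and $m:=\varrho f^3$ is constant along each flow line. With $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ the squared rate of shear, Raychaudhuri's equation reads $3f^2\ddot f=-4\pi Gm-2\sigma^2f^3$. Hence
\begin{equation}
\label{focusing}
3f^2\ddot f\;\le\;-4\pi Gm\;.
\end{equation}
We call a smooth function $f(t)>0$ and a constant $m\ge0$ that obey (\ref{focusing}) a {\it focusing pair}.

\medskip\noindent
$\bullet$ On average, a history defines $a\propto V^{1/3}$, $H=\dot a/a$ and $\average{\varrho}=M/V$. The averaged equations \cite{dust},
\begin{equation}
\label{averaged}
3\frac{\ddot a}{a}=-4\pi G\average{\varrho}+\CQ\;\;;\qquad
3H^2=8\pi G\average{\varrho}-\frac12\average{\CR}-\frac12\CQ\;,
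\end{equation}
then determine its kinematical backreaction $\CQ$ and its mean scalar curvature $\average{\CR}$. On an actual domain, $\CQ=\frac23(\average{\theta^2}-\average{\theta}^2)-2\average{\sigma^2}$. For a morphon $\Phi$ with potential $U$ one has $\CQ=8\pi G(U\mp\dot\Phi^2)$, where the lower sign refers to a phantom field \cite{morphon}. We write $q=-\ddot a/(aH^2)$ and $\Omega_m=8\pi G\average{\varrho}/(3H^2)$.

\medskip\noindent
$\bullet$ For comparison we use the Friedmann dust model with the same mass and with lifetime exactly $(0,T)$. Its volume is
\begin{equation}
\label{friedmann}
\VF=\frac{GMT^2}{3\pi}(1-\cos\eta)^3\;\;,\quad t=\frac{T}{2\pi}(\eta-\sin\eta)\;\;;\qquad
\VF=6\pi GMt^2\quad{\rm if}\;\;T=\infty\;.
\end{equation}
The second expression is the locally smooth limit of the first. The Hubble rate $\HF$ of this model does not depend on $M$. Finally we put
\begin{equation}
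\tau:=T-t\;\;;\qquad\omega:=1-t/T\;\;;\qquad\xi:=(t/\omega)^3\in(0,\infty)\;,
\end{equation}
with $1/\tau=0$ and $\omega=1$ if $T=\infty$.

\statement{Theorem 1}{For a history $(V,M)$ on $(0,T)$ the following are equivalent.

\smallskip\noindent
{\rm(a)} The history is realizable.

\smallskip\noindent
{\rm(b)} At all times $V\ge\VF$ and
\begin{equation}
\label{bound}
\CQ\;\le\;6\Big(\frac1t-H\Big)\Big(H+\frac1\tau\Big)\;-\;6\,\frac{\VF}{V}\Big(\frac1t-\HF\Big)\Big(\HF+\frac1\tau\Big)\;.
\end{equation}
{\rm(c)} $V=\VF+\omega^3\,\Psi(\xi)$, where $\Psi$ is nonnegative and concave on $(0,\infty)$.

\smallskip\noindent
The realizing solutions can be taken analytic, on domains homeomorphic to a ball, with $\varrho>0$ if $M>0$ and with $\varrho=0$ if $M=0$.}

Einstein's equations therefore add to (\ref{averaged}) the two inequalities in (b), and any other restriction that holds for all domains and survives the limits in the Definition follows from these. A proposed morphon potential can be tested by inserting its solution into (b).

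\subsection{A bound emerging from local focusing}

Introduce the linear operator
\begin{equation}
\label{operator}
\CL V:=\ddot V-2\Big(\frac1t-\frac1\tau\Big)\dot V-\frac{6V}{t\tau}\;.
\end{equation}
It annihilates $\omega^3$ and $t^3=\omega^3\xi$, so that $\CL(\omega^3\Psi(\xi))=\omega^3\dot\xi^2\,\Psi''(\xi)$. On a cube it gives
\begin{equation}
\label{cube}
\CL(f^3)=3f^2\ddot f-6P[f]\;\;;\qquad P[f]:=f\,\Big(\frac ft-\dot f\Big)\Big(\dot f+\frac f\tau\Big)\;.
\end{equation}
For $f=V^{1/3}$ we have $3f^2\ddot f=V\CQ-4\pi GM$, and for $f=\VF^{1/3}$ we have $3f^2\ddot f=-4\pi GM$. Thus (b) and (c) are both equivalent to
\begin{equation}
\label{linear}
V\ge\VF\;\;;\qquad\CL V\le\CL\VF\;.
\end{equation}
These inequalities are linear in $(V,M)$, so it is enough to prove them on each flow line.

\statement{Lemma}{Let $(f,m)$ be a focusing pair on $(0,T)$, and let $F^3$ be the volume {\rm(\ref{friedmann})} for the mass $m$. Then $f\ge F$ and $\CL(f^3)\le\CL(F^3)$.}

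\noindent{\it Proof.} We may assume $T<\infty$, since the other case follows by letting $T\to\infty$. By (\ref{focusing}) and (\ref{cube}) it suffices to show $f\ge F$ and $P[f]\ge P[F]$. A tangent line of the positive concave function $f$ is nonnegative at $0$ and at $T$, that is,
\begin{equation}
\label{tangent}
\alpha[f]:=f-t\dot f\ge0\;\;;\qquad f+\tau\dot f\ge0\;.
\end{equation}
This settles the case $m=0$. Let now $\mu:=4\pi Gm/3>0$, so that $\ddot f\le-\mu/f^2$ and $\ddot F=-\mu/F^2$.

On a connected component of the set $\{f<F\}$ the difference $f-F$ would be concave. It would also tend to zero at both ends, because $F$ vanishes at $0$ and $T$. It could then not be negative. Hence $f\ge F$.

Fix $t_0$ and put $\lambda:=f(t_0)/F(t_0)\ge1$. The reflection $t\to T-t$ preserves (\ref{focusing}), $F$ and $P$, so we may assume $\dot f(t_0)\ge\lambda\dot F(t_0)$. Then
\begin{equation}
\label{twofactors}
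f=\lambda F\;\;,\qquad f+\tau\dot f\ge\lambda(F+\tau\dot F)\qquad{\rm at}\;\;t_0\;.
\end{equation}
Let $s_0\in[0,t_0]$ be the infimum of those $s$ for which $f\le\lambda F$ on $[s,t_0]$. If $s_0>0$, then $f=\lambda F$ and $\dot f\le\lambda\dot F$ at $s_0$, so that $\alpha[f]\ge\lambda\alpha[F]\ge\lambda^{-2}\alpha[F]$ there. If $s_0=0$, then $\alpha[f]\ge\lambda^{-2}\alpha[F]$ holds in the limit $t\to0$, since $\alpha[F]=O(t^{2/3})$. Between $s_0$ and $t_0$,
\begin{equation}
\frac{d}{dt}\alpha[f]=-t\ddot f\;\ge\;\frac{\mu t}{\lambda^2F^2}=\lambda^{-2}\frac{d}{dt}\alpha[F]\;.
\end{equation}
Therefore $\alpha[f]\ge\lambda^{-2}\alpha[F]$ at $t_0$. When this is multiplied by the two relations (\ref{twofactors}), the powers of $\lambda$ cancel and we obtain $P[f]\ge P[F]$.\finis

\noindent{\it Proof of {\rm(a)}$\,\Rightarrow\,${\rm(b)}.} Take a dust solution on $[t_1,t_2]\times\CD_j$. Apply the Lemma to each flow line, with $(t_1,t_2)$ in place of $(0,T)$, and integrate over $\CD_j$. Since $F^3$ is proportional to $m$, the result is (\ref{linear}) for the interval $(t_1,t_2)$. Multiply by $c_j$ and let $j\to\infty$. Then let $t_1\to0$ and $t_2\to T$.\finis

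For $M=0$, inequality (\ref{bound}) amounts to the Bhatia--Davis bound \cite{bhatia} on the variance of a quantity confined to $-3/\tau\le\theta\le3/t$. The Lemma supplies the exact correction due to the mass.

\smallskip

For $T=\infty$ the last term of (\ref{bound}) equals $-8\pi G\average{\varrho}$. Moreover, $\Psi(\xi)/\xi$ is nonincreasing, which means $3V-t\dot V\ge\VF$. For an expanding domain these two facts read
\begin{equation}
\label{eternal}
q\;\ge\;2+\frac32\,\Omega_m-\frac{2}{Ht}\;\;;\qquad\quad Ht+\frac34\,\Omega_m(Ht)^2\;\le\;1\;.
\end{equation}
They sharpen the two bounds of \cite{rasanen} for domains that stay regular forever, and both are equalities for the Einstein--de Sitter and Milne models. With $\Omega_m=0.3$, such a domain has $Ht<0.85$, and it can accelerate only while $Ht<0.82$.

\subsection{Example: the duration of morphonic inflation}

The scenario of \cite{source,inflation} is set in a synchronous foliation of a vacuum spacetime and relies on a long phase with $-\dot H/H^2\ll1$. Theorem~1 determines how long such a phase can be, whatever the potential.

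\statement{Corollary 1}{Suppose that $H>0$ and $-\dot H/H^2\le\epsilon$ during some phase of a realizable history, with $0<\epsilon<1$. The number of e--folds of that phase obeys
\begin{equation}
\label{efolds}
\CN\le\frac1\epsilon\ln\frac1{1-\epsilon}=1+O(\epsilon)\;\;;\qquad\quad
\CN\le\frac1\epsilon\ln\frac{3-\epsilon}{3-3\epsilon}=\frac23+O(\epsilon)\quad{\it if}\;\;T=\infty\;.
\end{equation}
Both bounds are optimal, already in vacuum.}

\noindent{\it Proof.} Realizability is inherited by subintervals, so we may put $t=0$ at the start of the phase. The variable $x:=Ht$ obeys $dx/d\ln a=1+x\dot H/H^2\ge1-\epsilon x$. We have $x\le x_*:=1$, because $\VF/t^3$ and $\Psi/\xi$ are nonincreasing. If $T=\infty$, then (\ref{eternal}) and $q\le\epsilon-1$ improve this to $x\le x_*:=2/(3-\epsilon)$. Hence $\CN\le\int_0^{x_*}dx/(1-\epsilon x)$, which is (\ref{efolds}).

For optimality take $M=0$ and $a=(1+\epsilon t)^{1/\epsilon}$, so that $-\dot H/H^2=\epsilon$ and $\CQ=3(1-\epsilon)H^2$. The value $x=1$ is reached at $T=1/(1-\epsilon)$. For this $T$ we have $1/t-H=(1-\epsilon)H\tau/t$. The right--hand side of (\ref{bound}) is therefore at least $6(1-\epsilon)H/t\ge\CQ$, and the history is realizable. With $T=\infty$ instead, $V$ is an increasing and strictly concave function of $t^3$ as long as $x<2/(3-\epsilon)$. From any such instant it can be continued smoothly as an increasing concave function.\finis

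The first inequality in (\ref{efolds}) needs only R\"as\"anen's bound. The second, and the optimality of both, rest on Theorem~1. For $\epsilon=0.1$ we get $\CN<1.06$. The slow--roll phase obtained from a Ginzburg--Landau potential in \cite{source,inflation} is thus not the average of any solution that is regular in the synchronous foliation used there.

\section{Exact spacetimes behind an admissible background}

\subsection{Multiscale decomposition of a history}

We now assume (c), and fix $[t_1,t_2]\subset(0,T)$ and $k\ge2$. Approximations are meant in $C^k[t_1,t_2]$. The first task is to distribute the history over a one--parameter family of flow lines.

\smallskip

Put $\chi:=t/\omega$, and choose $s_1,s_2$ with $0<s_1<\chi<s_2$ on $[t_1,t_2]$. For $s_1^3\le\xi\le s_2^3$ we have
\begin{equation}
\Psi(\xi)=c_0+c_1\xi+\int_{s_1}^{s_2}\min(\xi,s^3)\,\nu(s)\,ds\;,
\end{equation}
where $c_0:=\Psi(s_1^3)-s_1^3\Psi'(s_1^3)$, $c_1:=\Psi'(s_2^3)$ and $\nu(s):=-3s^2\Psi''(s^3)$. Indeed, both sides have the same derivative and agree at $\xi=s_1^3$. All of $c_0,c_1,\nu$ are nonnegative, because $\Psi$ is nonnegative and concave on the whole half--line. With $\varphi_0(r):=\min(r,1)$ this gives
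\begin{equation}
\label{decomposition}
V=\VF+c_0\,\omega^3+c_1t^3+\int_{s_1}^{s_2}\big[s\,\omega\,\varphi_0(\chi/s)\big]^3\,\nu(s)\,ds\;.
\end{equation}
Replace $\varphi_0$ by a smooth concave function $\varphi_\delta$ that agrees with it for $|r-1|\ge\delta$. For small $\delta$, the substitution $s=\chi/r$ shows that the integral changes by
\begin{equation}
\omega^3\chi^4\int_{1-\delta}^{1+\delta}\big(\varphi_\delta^3-\varphi_0^3\big)(r)\;\nu(\chi/r)\;r^{-5}\,dr\;,
\end{equation}
which tends to zero in $C^k$. The new integrand is smooth, so the integral is approximated by its Riemann sums. Each function $\omega\,\varphi_\delta(t/(s\omega))$ is concave in $t$, since $\omega$ is affine and positive. Omitting terms that vanish, we have approximated $V$ by a finite sum $\sum_{n=1}^Nf_n^3$, where the $(f_n,m_n)$ are focusing pairs and the term $\VF$ carries the whole mass $M$.

\smallskip

Adding a small positive multiple of $(t-t_1)(t_2-t)$ to each $f_n$ makes (\ref{focusing}) strict. We can then approximate the $f_n$ by polynomials and, if $M>0$, redistribute a little mass so that all $m_n>0$. To join the pairs, define for $0\le x\le N$
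\begin{equation}
\label{family}
f(t,x):=\sum_np_n(x)f_n(t)\;\;;\qquad m(x)^{1/3}:=\sum_np_n(x)\,m_n^{1/3}\;\;;\qquad
p_n(x):=\frac{e^{-\lambda(x-n+1/2)^2}}{\sum_le^{-\lambda(x-l+1/2)^2}}\;.
\end{equation}
The expression $3\ddot f+4\pi G\,(m^{1/3})^3/f^2$ is jointly convex in $(\ddot f,f,m^{1/3})$. Hence (\ref{focusing}) holds strictly for every $x$. As $\lambda\to\infty$, $p_n$ tends boundedly and almost everywhere to the indicator function of $[n-1,n]$. For large $\lambda$ we thus have an analytic family of strict focusing pairs for which $\int_0^Nf^3dx$ and $\int_0^Nm\,dx$ are as close to $V$ and $M$ as we please.

\subsection{Solutions with prescribed local volume elements}

The next statement shows that, along such a family of flow lines, the remaining Einstein equations impose nothing on the volume element.

\statement{Proposition}{Let $f(t,x)>0$ and $m(x)\ge0$ be analytic on $[t_1,t_2]\times[0,N]$, with $3f^2\ddot f<-4\pi Gm$. Then there is an analytic dust solution on $[t_1,t_2]\times[0,N]\times[-\delta,\delta]^2$, for some $\delta>0$, with coordinates $(t,x,y,z)$, such that $\varrho\sqrt g=m(x)$ everywhere and $\sqrt g=f^3$ on $y=z=0$.}

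We build a three--dimensional spacetime $z=0$ and extend it sideways, in the manner of the Campbell--Magaard embedding theorem (see \cite{romero}). The surfaces $z={\rm const}$ are tangent to the flow and hence characteristic for dust, so the Cauchy--Kovalevskaya theorem does not provide the extension. We use instead a Banach algebra of power series, a method known from nonlinear Goursat problems \cite{wagschal}. A time--dependent weight in the norm lets us cover the entire time interval.

\medskip\noindent{\it Proof.} Shift $t$ so that the interval is $[0,\ell]$. Indices $p,q$ run over $x,y$, and $\partial'$ stands for any of $\partial_t,\partial_x,\partial_y$.

\smallskip\noindent
{\it Step 1: data on $z=0$.} We seek $g_{ij}={\rm diag}(B^2,C^2,A^2)$ on $z=0$. By the strict inequality, there is an analytic function $b(t,x)$ with $2\dot b^2=-3\ddot f/f-4\pi Gm/f^3$. On $y=0$ put $A=f$, $B=fe^{b}$ and $C=fe^{-b}$. Then $ABC=f^3$, and Raychaudhuri's equation
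\begin{equation}
\label{ray0}
\frac{\ddot A}{A}+\frac{\ddot B}{B}+\frac{\ddot C}{C}=-\frac{4\pi Gm}{ABC}
\end{equation}
holds on $y=0$. Let $C$ be independent of $y$. The metric $h=-dt^2+B^2dx^2+C^2dy^2$ has vanishing scalar curvature if
\begin{equation}
\label{scalarflat}
\partial_y^2B=C\Big[C\ddot B+B\ddot C+\dot B\dot C-\partial_x\big(B^{-1}\partial_xC\big)\Big]\;.
\end{equation}
The Cauchy--Kovalevskaya theorem solves (\ref{scalarflat}) near $y=0$, with the given $B$ and with $\partial_yB=0$ there. The local solutions fit together by uniqueness. Next define $A$ by (\ref{ray0}), which is a linear ordinary differential equation for $A$, with $A=f$ and $\dot A=\dot f$ at $t=0$. By compactness, $A,B,C$ are analytic and positive on a box $K=[0,\ell]\times[0,N]\times[-\delta_1,\delta_1]$.

\smallskip\noindent
{\it Step 2: six of the field equations.} We take as unknowns $Y=(\gamma_{pq},\beta_p,L):=(g_{pq},g_{pz},\ln\sqrt g)$, so that
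\begin{equation}
g_{zz}=e^{2L}/\det\gamma+\gamma^{pq}\beta_p\beta_q\;\;;\qquad g^{zz}=e^{-2L}\det\gamma\;.
\end{equation}
Their values from Step 1 are $Y^0=(\gamma^0,0,L^0)$. Put $\varrho:=me^{-L}$. Then $T_{\mu\nu}$ is divergence--free for every $Y$, since the flow is geodesic and conserves mass. Let $E_{\mu\nu}:=R_{\mu\nu}-8\pi G(T_{\mu\nu}-\frac12T^\lambda_{\;\lambda}g_{\mu\nu})$ and $\Theta^i_{\;j}:=\frac12g^{ik}\dot g_{kj}$. The components of $E$ without an index $z$ are
\begin{eqnarray}
-E_{tt}&=&\ddot L+\Theta^i_{\;j}\Theta^j_{\;i}+4\pi G\varrho\;\;;\nonumber\\
E_{tp}&=&e^{-L}\partial_j\big(e^L\Theta^j_{\;p}\big)-\tfrac12\Theta^{jk}\partial_pg_{jk}-\partial_p\dot L\;\;;\label{components}\\
E_{pq}&=&\CR_{pq}+\dot\Theta_{pq}+\dot L\,\Theta_{pq}-2\Theta_{pk}\Theta^k_{\;q}-4\pi G\varrho\,\gamma_{pq}\;.\nonumber
\end{eqnarray}
In $E_{tp}$, derivatives with respect to $z$ act only on $e^L\Theta^z_{\;p}=\frac12e^L(g^{zz}\dot\beta_p+g^{zq}\dot\gamma_{qp})$. In the spatial Ricci tensor $\CR_{pq}$, the only term containing $\partial_z^2$ is $-\frac12g^{zz}\partial_z^2\gamma_{pq}$. Write $\opI:=\int_0^tdt$. We solve $E_{tp}=0$ for $\partial_t\partial_z\beta_p$, integrate $\partial_zE_{tt}=0$ once in time with zero integration constant, and solve $E_{pq}=0$ for $\partial_z^2\gamma_{pq}$. This gives a system of the form
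\begin{eqnarray}
\partial_t\partial_z\beta&=&{\sf a}_0+{\sf a}_1\cdot\partial_zY+{\sf a}_2\cdot\partial_t\partial_z\gamma\;\;;\nonumber\\
\partial_t\partial_zL&=&\opI\,\big({\sf b}_1\cdot\partial_zY+{\sf b}_2\cdot\partial_t\partial_zY\big)\;\;;\label{system}\\
\partial_z^2\gamma&=&{\sf c}\,\big(Y,\partial'Y,\partial'\partial'Y,\partial_zY,\partial'\partial_zY\big)\;.\nonumber
\end{eqnarray}
The coefficients ${\sf a}_i,{\sf b}_i$ involve only $m$, $Y$, $\partial'Y$ and $\partial'\partial'Y$. All of ${\sf a}_i,{\sf b}_i,{\sf c}$ are polynomials in their arguments and in $m$, $e^{\pm L}$ and $1/\det\gamma$. A solution of (\ref{system}) with $Y=Y^0$ on $z=0$ has $E_{tp}=E_{pq}=\partial_zE_{tt}=0$. By (\ref{ray0}) it also has $E_{tt}=0$.

\smallskip\noindent
{\it Step 3: a Banach algebra.} Consider formal power series $\phi$ in a variable $\zeta$, with coefficients that are smooth on $K$. With $\partial^n$ running over all derivatives of order $n$ in $(x,y,\zeta)$, put
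\begin{equation}
[\phi]_k:=\max_{j+n=k}\;\sup_K\;e^{-nt}\,\big|\partial_t^j\partial^n\phi\big|_{\zeta=0}\;\;;\qquad
\|\phi\|:=\sum_{k\ge0}\frac{s^k}{k!}\,[\phi]_k\;.
\end{equation}
Leibniz' rule gives $[\phi\psi]_k\le\sum_i\binom ki[\phi]_i[\psi]_{k-i}$, so the series of finite norm form a Banach algebra $\CB$. Their derivatives of order $k$ are bounded by $\|\phi\|\,k!\,(e^\ell/s)^k$, so they converge to analytic functions for $|\zeta|<se^{-\ell}$. Conversely, any finite set of analytic functions on $K$ lies in $\CB$ if $s>0$ is small enough. Only finitely many such functions, all determined by $Y^0$ and $m$, occur below, and we fix $s$ accordingly.

Let $\opJ:=\int_0^\zeta d\zeta$ and $[\phi]_{-1}:=0$. Then
\begin{eqnarray}
&[\opJ\phi]_k\le[\phi]_{k-1}\;\;;\qquad[\partial'\opJ\phi]_k\le[\phi]_k\;\;;\qquad[\opI\phi]_k\le[\phi]_{k-1}+\ell\,[\phi]_k\;\;;&\nonumber\\
&[\partial_p\opI\phi]_k\le e^\ell\,\Big([\phi]_k+\dfrac{[\phi]_{k+1}}{k+1}\Big)\;.&
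\end{eqnarray}
The first three follow directly from the definition. In the last, the terms with $j\ge1$ give $e^\ell[\phi]_k$, and those with $j=0$ are estimated by $e^{-kt}\int_0^te^{(k+1)t'}dt'\le e^\ell/(k+1)$. Since $\partial_t\opI$ is the identity, all of $\opI$, $\opJ$, $\partial'\opI$ and $\partial'\opJ$ are bounded operators on $\CB$.

\smallskip\noindent
{\it Step 4: solution of the system.} Put $z=\varepsilon\zeta$ and
\begin{equation}
\label{ansatz}
\gamma=\gamma^0+\varepsilon^2\opJ^2u\;\;;\qquad L=L^0+\varepsilon\,\opI\opJ v\;\;;\qquad\beta=\varepsilon\,\opI\opJ w\;,
\end{equation}
where $u,v,w$ have components in $\CB$. The left--hand sides of (\ref{system}) become $w$, $v$ and $u$. Note that $\partial'\partial'\opJ^2=(\partial'\opJ)(\partial'\opJ)$ and $\partial'\partial'\opI\opJ=(\partial'\opI)(\partial'\opJ)$. Hence $Y-Y^0$ and its first and second $\partial'$--derivatives are bounded linear expressions in $(u,v,w)$ multiplied by $\varepsilon$ or $\varepsilon^2$. The same holds for $\partial_z\gamma=\varepsilon\opJ u$ and $\partial'\partial_z\gamma$. The remaining arguments are $\partial_zL=\opI v$, $\partial_z\beta=\opI w$ and their first $\partial'$--derivatives, which are bounded linear expressions independent of $\varepsilon$.

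Exponentiation, and inversion near an invertible element, are smooth operations in a Banach algebra. For $(u,v,w)$ in any bounded set and small $|\varepsilon|$, (\ref{system}) is therefore a smooth equation in $(\varepsilon,u,v,w)$, including at $\varepsilon=0$. There it reduces to
\begin{equation}
\label{reduced}
w-{\sf a}_1\cdot(\opI v,\opI w)={\sf a}_0\;\;;\qquad
v-\opI\big[{\sf b}_1\cdot(\opI v,\opI w)+{\sf b}_2\cdot(v,w)\big]=0\;\;;\qquad u={\sf c}\;,
\end{equation}
where the ${\sf a}_i,{\sf b}_i$ are evaluated on $Y^0$, and ${\sf c}$ depends on $v,w$ but not on $u$.

The first two equations are linear. Replace their right--hand sides by arbitrary $r=(r_1,r_2)$ with components in $\CB$. They are then equivalent to a linear system of ordinary differential equations $\dot Z={\sf A}Z+{\sf B}r$, $Z|_{t=0}=0$, for $Z=(\opI v,\opI w,v-r_2)$. The matrices ${\sf A},{\sf B}$ are analytic on $K$, and so is a fundamental matrix ${\sf X}$. The unique solution $Z={\sf X}\,\opI({\sf X}^{-1}{\sf B}r)$ is a bounded function of $r$, and it determines $v$ and then $w$.

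So (\ref{reduced}) has a solution, and its linearization in $(u,v,w)$ is block triangular with a bounded inverse. The implicit function theorem gives a solution of (\ref{system}) for some $\varepsilon>0$. It is an analytic metric near $K\times\{z=0\}$, with $Y=Y^0$ and $\partial_z\gamma=0$ on $z=0$.

\smallskip\noindent
{\it Step 5: the other four equations.} Let $n$ be the unit normal of the surfaces $z={\rm const}$, $h$ their induced metric and $D$ its connection. Since the tangential components of $E$ vanish, $E=e_0\,n\otimes n+n\otimes e+e\otimes n$ with a scalar $e_0$ and a tangential covector $e$. The tensor
\begin{equation}
G_{\mu\nu}-8\pi G\,T_{\mu\nu}=\tfrac12e_0\,(n_\mu n_\nu-h_{\mu\nu})+n_\mu e_\nu+e_\mu n_\nu
\end{equation}
is divergence--free. Thus $\frac12\nabla_ne_0+D\cdot e$ and $\nabla_ne-\frac12De_0$ are linear homogeneous expressions in $(e_0,e)$. This is a linear homogeneous system that can be solved for $\partial_z(e_0,e)$.

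On $z=0$ we have $\beta=0$ and $\partial_z\gamma=0$, so this surface is totally geodesic. It is scalar--flat by (\ref{scalarflat}), and $T_{\mu\nu}n^\nu=0$. The equations of Gauss and Codazzi give $e_0=0$ and $e=0$ there. By induction all $z$--derivatives of $(e_0,e)$ vanish on $z=0$, and by analyticity $E=0$.\finis

\noindent{\it Proof of {\rm(c)}$\,\Rightarrow\,${\rm(a)}.} Apply the Proposition to the family (\ref{family}), and let $\CD=[0,N]\times[-\delta,\delta]^2$. Then $M_\CD/(4\delta^2)=\int_0^Nm\,dx$, and $V_\CD/(4\delta^2)\to\int_0^Nf^3dx$ in $C^k$ as $\delta\to0$. The density is positive if $M>0$ and zero if $M=0$. This completes the proof of Theorem~1.\finis

\subsection{Closed universe models and the extremal histories}

The domains just constructed have a boundary, through which the surrounding field acts on them. One may suspect that (\ref{bound}) can be improved when $\CD$ is a whole closed universe. In the two cases $T=\infty$ and $M=0$ it cannot.

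\statement{Theorem 2}{Let $(V,M)$ be a finite sum of histories of flat or open Friedmann dust models, expanding or contracting, each regular on $(0,T)$. Then $(V,M)$ is realizable with every $\CD_j$ a closed manifold. So are the histories
\begin{equation}
\label{extremal}
V=c_0+6\pi GMt^2+c_1t^3\quad(T=\infty)\;\;;\qquad\quad V=c_0\,\omega^3+c_1t^3\quad(M=0)\;,
\end{equation}
with $c_0,c_1\ge0$, for which {\rm(\ref{bound})} is an equality at all times.}

We connect the Friedmann models by Lema\^{\i}tre--Tolman--Bondi necks. Such necks were used for a different purpose by Bartnik \cite{bartnik} and by Ling and Ohanyan \cite{ling}, and the monotonicity conditions below are those of Hellaby and Lake \cite{hellaby}. What we need in addition is that the necks last for the prescribed time and occupy a negligible fraction of the volume.

\medskip\noindent{\it Proof.} Only a compact time interval matters, so we may take $T$ finite. By an arbitrarily small shift we may assume that each expanding model begins at a time $t_*<0$ and that each contracting model ends after $T$. The spherically symmetric dust solutions are
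\begin{equation}
\label{ltb}
ds^2=-dt^2+\frac{R'^2}{1+e}\,dr^2+R^2d\Omega^2\;\;;\qquad\dot R^2=\frac{2\mu}{R}+e\;\;;\qquad4\pi G\varrho=\frac{\mu'}{R^2R'}\;,
\end{equation}
with free functions $\mu(r)>0$, $e(r)\ge-1$ and the bang time $t_B(r)$. A shell with $e<0$ ends at $t_C=t_B+\Delta$, where $\Delta=2\pi\mu(-e)^{-3/2}$. A shell with $e\ge0$ has $\dot R>0$ at all times.

Regard $R$ as a function of $(t-t_B,\mu,e)$. It is homogeneous of degree one in $(t-t_B,\mu)$ and strictly concave in $t$, so $\mu\,\partial_\mu R=R-(t-t_B)\dot R>0$. The function $S=\partial_eR$ solves $\ddot S=2\mu S/R^3$ and starts as a positive multiple of $(t-t_B)^{4/3}$, so it stays positive. By time reversal, the derivative $\widetilde S$ of $R$ with respect to $e$ at fixed $t_C$ is positive as well.

\smallskip

We first attach a throat to an expanding model. For $0\le r\le\delta<1$ put
\begin{equation}
\mu=\frac{T}{2\pi}\;\;;\qquad e=r^2-1\;\;;\qquad t_B(0)=0\;\;;\qquad t_B'=-\lambda(r)\,\Delta'\;,
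\end{equation}
where $\lambda$ decreases smoothly from $\frac12$ near $r=0$ to $0$ near $r=\delta$. All these shells live throughout $(0,T)$, and $R'/\sqrt{1+e}=2[(1-\lambda)S+\lambda\widetilde S]$ is smooth and positive. Near $r=0$ we have the Schwarzschild throat in Novikov's coordinates, which is invariant under $r\to-r$ and under $t\to T-t$. Choose $\delta$ so small that $t_B(\delta)>t_*$.

For $r\ge\delta$ continue the three functions smoothly, subject to $\mu'\ge0$, $e'\ge0$, $\mu'+e'>0$ and $t_B'\le0$, and with $t_B'=0$ as long as $e<0$. Then
\begin{equation}
R'=\mu'\,\partial_\mu R+e'S-t_B'\dot R>0\;\;,\qquad\varrho\ge0\;,
\end{equation}
and every shell lives throughout $(0,T)$. The given Friedmann model has $\mu\propto r^3$, $t_B=t_*$, and $e=0$ or $e=r^2$. If $r_0$ is large enough, the continuation can be made to agree with these functions for $r\ge r_0$. We have thus replaced a comoving ball of the model by a collar that ends in the throat. For a contracting model we use the time reverse of this construction. Any two collars join smoothly at their throats.

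\smallskip

Next we compactify each model so that it contains two disjoint balls of the required size. For a flat model, tori of any sufficiently large volume will do. For an open model, start from a closed hyperbolic three--manifold with positive first Betti number \cite{millson}. Its fundamental group is residually finite, so it has a finite cover with injectivity radius as large as we need. That cover again has positive first Betti number, and hence cyclic covers of every degree. In both cases we can choose closed manifolds whose volumes, divided by $j$, tend to the prescribed summand of $V$ as $j\to\infty$.

Join these manifolds in a chain by collars. The collars and the removed balls do not depend on $j$. The total volume and mass, divided by $j$, therefore tend to $V$ and $M$, with all time derivatives.

\smallskip

Finally, $6\pi GMt^2$ is a flat model. The functions $t^3$ and, for finite $T$, $\omega^3$ are limits of open models with vanishing mass, and a constant is the limit of the flat models $(1-t/t_*)^2$ as $t_*\to-\infty$. A diagonal argument gives (\ref{extremal}). For these histories $\Psi$ is affine, so (\ref{bound}) is an equality.\finis

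At any instant of a realizable history, the tangent line of $\Psi$ has nonnegative slope and intercept. If $T=\infty$ or $M=0$, it defines a history (\ref{extremal}) with the same $H$ and $\average{\varrho}$ at that instant. In these cases the right--hand side of (\ref{bound}) is thus the least upper bound of $\CQ$ also among histories realizable on closed manifolds. The simplest member, $V=1+t^3$, accelerates at all times, although it never rolls slowly for long. Note that each approximating solution is regular only for a finite time, which can be made as long as we wish.

\section{Dark Energy and realizable histories}

\subsection{The standard expansion history without its cosmological constant}

A morphon with $\CQ=\Lambda_{\rm eff}$ and $\average{\CR}=-3\Lambda_{\rm eff}$ reproduces the scale factor and the matter density of the flat $\Lambda$CDM model \cite{morphon}. We can now say exactly for how long it can do so.

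\statement{Corollary 2}{The flat $\Lambda$CDM history, with its own matter density, is realizable from the Big Bang up to the time $T$ if and only if $H(T)\,T\le1$, that is, if and only if $\Omega_m(T)\ge\Omega_*\simeq0.263$.}

\noindent{\it Proof.} Necessity is the bound $Ht\le1$. For sufficiency, choose units in which $V=\sinh^2t=\sum_{n\ge1}d_nt^{2n}$ and $6\pi GM=1$. Here $d_1=1$ and all $d_n>0$. Let $s:=t/T$ and $V_*:=t^2(1-s)^2$. For $f=V_*^{1/3}$ we find
\begin{equation}
3f^2\ddot f=\ddot V_*-\frac23\frac{\dot V_*^2}{V_*}=-\frac23\big[1+2s(1-s)\big]\;\le\;-4\pi GM\;.
\end{equation}
The Lemma gives $V_*\ge\VF$ and $\CL V_*\le\CL\VF$. Since $V\ge t^2\ge V_*$, condition (\ref{linear}) follows once we show $\CL(V-V_*)\le0$.

From (\ref{operator}), $t\tau\,\CL t^k=(k-3)\,t^{k-1}[kT-(k-2)t]$. The terms in $t^2$ cancel in $V-V_*$, and $\CL t^3=0$. Therefore
\begin{equation}
\label{series}
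t\tau\,\CL(V-V_*)=2s^3(2-s)\Big[\sum_{n\ge2}(2n-3)\,d_nT^{2n}\phi_n(s)-T^2\Big]\;\;;\qquad
\phi_n(s):=s^{2n-4}\Big[1+\frac{(n-2)(1-s)}{2-s}\Big]\;.
\end{equation}
For $0<s\le1$ we have $1+(n-2)(1-s)\le(2-s)^{n-2}\le s^{2-n}$, so $\phi_n\le1$. The first square bracket in (\ref{series}) is then at most $\sum_{n\ge1}(2n-3)d_nT^{2n}=T\dot V(T)-3V(T)$, which is nonpositive when $H(T)T\le1$.

The threshold is the root $T\simeq1.288$ of $\tanh T=2T/3$, at which $\Omega_m=1-\tanh^2T\simeq0.263$.\finis

The value $\Omega_m=0.3$, for which $Ht\simeq0.964$, lies in the realizable range. Hence no argument that applies to all compact dust domains can exclude that backreaction imitates the cosmological constant up to the present time.

\subsection{The role of contracting regions}

Such an imitation cannot go on for long. If we drop its last term, which is nonpositive, (\ref{bound}) becomes
\begin{equation}
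1-\Omega_m\;\le\;2\Big(\frac1{Ht}-1\Big)\Big(1+\frac1{H\tau}\Big)\;.
\end{equation}
For $\Omega_m=0.3$ this requires $\tau<0.12/H$. However the history is continued, some flow line must meet a caustic or a singularity within that time.

\smallskip

It also matters where the backreaction comes from. The definition of $\CQ$ can be rearranged as
\begin{equation}
\label{budget}
\CQ=6H\Big(\frac1t-H\Big)-\frac23\average{\theta\Big(\frac3t-\theta\Big)}-2\average{\sigma^2}\;.
\end{equation}
By (\ref{tangent}), $\theta\le3/t$. The second term therefore receives positive contributions only from regions with $\theta<0$. If there are none at the instant considered, then $q\ge2+\frac12\Omega_m-2/(Ht)$, which improves the bound of \cite{rasanen} under the same hypothesis.

\smallskip

For $\Lambda$CDM with $\Omega_m=0.3$ we need $\CQ=2.1H^2$, whereas the first term of (\ref{budget}) is less than $0.23H^2$. Contracting regions must supply the remaining $89$ percent, and must also make up for all the shear. The contrast between expanding voids and regions of constant volume, which is put forward as a source of acceleration in \cite{source}, can account for at most $11$ percent.

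\smallskip

The same test applies to the closure by DESI data in \cite{desi}. Its baseline parameters $\Omega_m=0.3191$, $w_0=-0.752$ and $w_a=-0.86$ give $\CQ=1.28H_0^2$ today. With $a=1$ today, its morphon density relative to the present value is $a^{1.836}e^{2.58(1-a)}<1.13$. Hence $H^2/H_0^2<0.3191\,a^{-3}+0.77$, and integration gives $H_0t_0>0.92$. The first term of (\ref{budget}) is then below $0.53H_0^2$. More than half of this benchmark must come from regions that are contracting now.

\subsection{Scope of the results and open problems}

Theorem~1 settles which histories Einstein's equations allow, up to arbitrarily small errors. It does not say which histories are likely. The solutions of Section~III~B are local and specially prepared, and their domains are thin in two directions. The closed models of Section~III~C are far from homogeneous. We have not shown that a general admissible history, or the $\Lambda$CDM history in particular, is realizable on a closed manifold or from statistically homogeneous initial data. Corollary~2 shows that a proof of the contrary would have to use some such additional hypothesis.

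\smallskip

The bounds concern the volume expansion of irrotational dust before shell crossing, which is the setting in which the morphon models above were formulated. They do not cover velocity dispersion, vorticity or other foliations, and they do not constrain how distances are inferred from light propagation. Since a $\Lambda$CDM--like morphon has to draw most of its strength from contracting regions, the natural next step is a counterpart of (\ref{bound}) for matter that can virialize.

\end{document}
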